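\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\NN{\mathbb{N}}
\def\RP{\mathbb{R}P}
\def\mm{\mathfrak{m}}
\def\Ker{\operatorname{Ker}}
\def\lm{\mathord{\triangleright}}
\def\rmk{\mathord{\triangleleft}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Homology equivalence of non-orientable 3-manifolds]{Homology equivalence of non-orientable $3$-manifolds: undecidability and long transfinite invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether two closed $3$-manifolds are homology equivalent, or whether their fundamental groups have isomorphic pronilpotent or right exact completions. For every computable ordinal $\alpha$ we construct two closed $3$-manifolds whose Vogel--Levine localized fundamental groups agree modulo $\gamma_\alpha$ and are separated by a later term of the lower central series. All our examples are non-orientable. They come from a realization theorem for closed non-orientable $3$-manifolds, which also shows that, away from the prime $2$, every finite connected $2$-complex of Euler characteristic zero has the homology type of such a manifold.
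\end{abstract}

\maketitle

\section*{\bf Introduction}

Two connected spaces are {\it homology equivalent} if they are joined by a zigzag of maps inducing isomorphisms on integral homology. If the zigzag can be chosen to consist of finite complexes, we call them {\it finitely homology equivalent}. Homology cobordant closed manifolds are an example.

The fundamental group $\pi$ supplies a hierarchy of invariants of these relations. It starts with the lower central quotients $\pi/\gamma_n\pi$ and the pronilpotent completion $\widehat\pi$ \cite{Stallings}. Ivanov and Mikhailov \cite{IM} showed that the right exact completion $\ZZ_\infty\pi=\pi_1(\ZZ_\infty B\pi)$ is a strictly stronger invariant, already for closed $3$-manifolds. For finite homology equivalence there is also the Vogel--Levine localization $\overline\pi$, with its quotients $\overline\pi/\gamma_\kappa\overline\pi$ indexed by all ordinals. We show that for closed $3$-manifolds no collection of invariants can lead to an algorithm, and that the hierarchy does not stop at any computable ordinal (see Theorems \ref{th_undecidable} and \ref{th_ordinals}).

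\medskip

\noindent{\bf Theorem.} {\it There is a closed $3$-manifold $M$ such that none of the following questions about a triangulated closed $3$-manifold $M'$ is decidable.
\begin{enumerate}
\item Is $M'$ homology equivalent to $M$?
\item Is $\ZZ_\infty\pi_1M'\cong\ZZ_\infty\pi_1M$?
\item Is $\widehat{\pi_1M'}\cong\widehat{\pi_1M}$?
\end{enumerate}
Moreover, finite homology equivalence is undecidable within a computable family of closed $3$-manifolds that all have the same group $\ZZ_\infty\pi_1$.}

\medskip

\noindent{\bf Theorem.} {\it For every computable ordinal $\alpha$ there are an ordinal $\kappa\geq\alpha$ and two closed $3$-manifolds, with fundamental groups $\pi$ and $\pi'$, such that $\ZZ_\infty\pi\cong\ZZ_\infty\pi'$ and
$$\overline{\pi}/\gamma_\kappa\cong\overline{\pi'}/\gamma_\kappa,\qquad \overline{\pi}/\gamma_{\kappa+1}\not\cong\overline{\pi'}/\gamma_{\kappa+1}.$$}

Fundamental groups of $3$-manifolds have solvable word problem, so one cannot prescribe $\pi_1$ as in Markov's argument in dimension four. Instead we prescribe $\pi_1$ up to {\it $2$-connected} homomorphisms, that is, homomorphisms which are bijective on $H_1$ and surjective on $H_2$. Our main tool, Theorem \ref{th_realization}, is a necessary and sufficient numerical condition for a space with a twisted $3$-dimensional homology class to receive a suitable map from a closed non-orientable $3$-manifold. It has the following consequences (see Corollary \ref{cor_half} and Theorem \ref{th_groups}).

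\medskip

\noindent{\bf Corollary.} {\it A finite connected complex $X$ receives a $\ZZ[1/2]$-homology equivalence from a closed non-orientable $3$-manifold if and only if $\chi(X)=0$ and $H_i(X;\FF_p)=0$ for all $i\geq3$ and all odd primes $p$.}

\medskip

\noindent{\bf Theorem.} {\it Let $G$ be a finitely presented group such that $H_1G$ and $H_2G$ are finite of odd order. For all large $n$ there are a closed $3$-manifold $M$ and $2$-connected homomorphisms of finitely presented groups
$$\pi_1M\longrightarrow\Delta\longleftarrow G*(\ZZ/2\times\ZZ)^{*n}.$$}

All manifolds in these statements are non-orientable, and the method depends on this. A clasp along an orientation-reversing loop changes a linking matrix by a skew-symmetric matrix, so linking matrices are symmetric only modulo $2$. We do not settle the corresponding questions for orientable manifolds, nor the decidability of homology cobordism.

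The question behind this paper is Milnor's problem of extracting invariants from the transfinite lower central series \cite{Milnor}. Cha and Orr \cite{ChaOrr} defined invariants of every ordinal length for closed oriented $3$-manifolds, and gave examples that are first separated by $\overline\pi/\gamma_{\omega+1}$. Ionin and Mikhailov \cite{IoM} ask how late the first difference can occur in dimension four. Working with Bousfield's localization, they reach the stages $\omega+d$, $d<\omega$. In the opposite direction, Ionin, Ivanov, Kuzminskiy and Mikhailov \cite{IIKM} proved that the localization of a free group is residually nilpotent and that the vanishing of all Milnor invariants of a link is decidable. Our results show that general closed $3$-manifolds are very far from this behaviour.

Several of our ingredients have precedents. Theorem \ref{th_realization} is a non-orientable counterpart of the realization theorems of Sullivan \cite{Sullivan}, Turaev \cite{Turaev} and Cha--Orr \cite{ChaOrr}, and it follows Turaev in using surgery over a target space. For mod $2$ cohomology rings see \cite{Hillman}. The flexibility of non-orientable manifolds away from $2$ is already visible in the fact that every finitely presented group is the fundamental group of a $3$-dimensional space whose only singularities are cones over $\RP^2$ (see \cite{PP}). Our applications require control at the prime $2$ as well. The algebra in Section \ref{sec_machines} uses Post's encoding of machines \cite{Post}, and recursive inseparability in the manner of Gurevich \cite{Gurevich}. Steinberg groups have been used to pass from finitely presented rings to groups in, for instance, \cite{EJ,OpenAI}. Modules of large transfinite length are used in \cite{IoM} to build finitely generated groups with long Bousfield towers.

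\section{\bf The Vogel--Levine localization}

Throughout the paper, $3$-manifolds are connected, and homology is integral unless coefficients are shown. We write $\gamma_\infty G$ for the intersection of all terms of the transfinite lower central series of $G$, so that $[\gamma_\infty G,G]=\gamma_\infty G$.

A system of equations $X_i=\omega_i$, $1\leq i\leq m$, with $\omega_i\in G*F(X_1,\dots,X_m)$, is {\it acyclic} if each $X_j$ has exponent sum zero in each $\omega_i$. A group is {\it closed} if every acyclic system over it has a unique solution in it. The Vogel--Levine localization $G\to\overline G$ is the initial homomorphism from $G$ to a closed group. We use the following facts from \cite{Cha} (see also \cite{Levine,ChaOrr}): if $G$ is finitely presented, then $G\to\overline G$ is $2$-connected, and a $2$-connected homomorphism of finitely presented groups induces an isomorphism of localizations.

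The values of the $\omega_i$ modulo $\gamma_{\beta+1}$ depend only on the $X_j$ modulo $\gamma_\beta$. Hence nilpotent groups and their inverse limits are closed, and solutions are unique in any group with $\gamma_\infty=1$. In particular, $\overline G/\gamma_\kappa\overline G$ is closed for every $\kappa$.

We also use three facts from \cite[\S3]{IM}. The functor $\ZZ_\infty$ takes $2$-connected homomorphisms to isomorphisms. If $H_1G$ is finitely generated, then $G$, $\ZZ_\infty G$ and $\widehat G$ have the same quotients by $\gamma_n$ for $n<\omega$. If moreover $H_2G$ is finite, then $\ZZ_\infty G\cong\widehat G$.

\begin{Lemma}\label{lem_height}
Let $\Gamma$ be a finitely presented group with finite $H_2\Gamma$. Let $r\in\gamma_\alpha\Gamma$, $\alpha\geq2$, and $\Gamma'=\Gamma/\ncl r$. Assume that there is a homomorphism $\varphi:\Gamma\to Q$ to a closed group with $\varphi(r)\notin\gamma_\infty Q$. Then for some $\kappa\geq\alpha$
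$$\overline\Gamma/\gamma_\kappa\cong\overline{\Gamma'}/\gamma_\kappa,\qquad \overline\Gamma/\gamma_{\kappa+1}\not\cong\overline{\Gamma'}/\gamma_{\kappa+1}.$$
\end{Lemma}

\begin{proof}
Since $\varphi$ factors through $\overline\Gamma$, the image of $r$ lies in $\gamma_\kappa\overline\Gamma\setminus\gamma_{\kappa+1}\overline\Gamma$ for some $\kappa\geq\alpha$. The map $\Gamma\to P=\overline\Gamma/\gamma_\kappa$ is initial among homomorphisms to closed groups with trivial $\gamma_\kappa$, and it kills $r$. Hence $P\to\overline{\Gamma'}/\gamma_\kappa$ is an isomorphism.

Consider the five-term sequence
$$H_2\overline\Gamma\longrightarrow H_2P\overset{\tau}\longrightarrow\gamma_\kappa\overline\Gamma/\gamma_{\kappa+1}\overline\Gamma\longrightarrow0.$$
The group $H_2\overline\Gamma$ is a quotient of $H_2\Gamma$, so $\Ker\tau$ is finite. By naturality, the order of $\Ker\tau$ depends only on the isomorphism type of $\overline\Gamma/\gamma_{\kappa+1}$. The corresponding map $\tau'$ for $\Gamma'$ is the composition of $\tau$ with a homomorphism that kills the non-zero class of $r$. Thus $\Ker\tau'$ is strictly larger than $\Ker\tau$.
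\end{proof}

\section{\bf Homology types of non-orientable $3$-manifolds}

Let $X$ be a connected CW-complex with finite $2$-skeleton. Let $w\in H^1(X;\ZZ/2)$ be {\it non-zero}, and let $\theta\in H_3(X;\ZZ^w)$, where the superscript denotes twisted coefficients.

\begin{Definition}
A {\it realization} of $(X,w,\theta)$ is a map $f:M\to X$ from a closed $3$-manifold, together with an identification of $f^*\ZZ^w$ with the orientation system of $M$, such that $f$ is surjective on $\pi_1$ and $f_*[M]=\theta$.
\end{Definition}

The oriented bordism groups of a point vanish in degrees $1,2,3$. So the Atiyah--Hirzebruch spectral sequence identifies the $w$-twisted bordism group $\Omega_3(X;w)$ with $H_3(X;\ZZ^w)$. Attaching $1$-handles to a representative of $\theta$, we see that realizations exist, and any two are bordant over $X$. We write $H_*(X,M)$ for the relative homology of $f$.

For a prime $p$ let $b_i(X,p)=\dim H_i(X;\FF_p)$, and let $k_p$ be the dimension of the kernel of
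$$\frown\theta:H^1(X;\FF_p^w)\longrightarrow H_2(X;\FF_p).$$
Put $\varepsilon_2=0$ and $\varepsilon_p=1$ for odd $p$, and define
$$d_p=b_2(X,p)-b_1(X,p)+k_p+\varepsilon_p.$$

\begin{Theorem}\label{th_realization}
Let $\Lambda$ be $\ZZ$ or $\ZZ[1/2]$. The triple $(X,w,\theta)$ has a realization with $H_2(X,M;\Lambda)=0$ if and only if $d_p\leq0$ for every prime $p$ that is not invertible in $\Lambda$.
\end{Theorem}

The condition $H_2(X,M;\Lambda)=0$ says that $f$ is bijective on $H_1(-;\Lambda)$ and surjective on $H_2(-;\Lambda)$. We prove the theorem after two lemmas.

Fix a realization $f:M\to X$. A {\it capped link} is an oriented framed link $L=\bigcup L_i$ in $M$ with a null-homotopy $D_i$ of each $f|_{L_i}$. A knot that is null-homotopic in $X$ preserves orientation, so it does admit framings. Let $E$ be the exterior of $L$, and set
$$H(L)=H_2(X,E).$$
Let $\mu_i\in H(L)$ be the class of an oriented meridian disc of $L_i$. Let $\lambda_i\in H(L)$ be the class of the framing curve, pushed to $L_i$ and capped by $D_i$. Surgery on $L$ gives a new realization $M'\to X$, and the sequence of the triple $(X,M',E)$ gives
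\begin{equation}\label{eq_surgery}
H_2(X,M')=H(L)/\langle\lambda_i\rangle.
\end{equation}
A change of framing replaces $\lambda_i$ by $\lambda_i\pm\mu_i$. In a non-orientable manifold there is one more move.

\begin{Lemma}\label{lem_clasp}
For $i\neq j$ one can change the capped link so that $H(L)$, all $\mu_l$, and all $\lambda_l$ with $l\neq i$ stay the same, while $\lambda_i$ is replaced by $\lambda_i\pm2\mu_j$, with either sign.
\end{Lemma}

\begin{proof}
Join $L_i$ to $L_j$ by an arc in $E$. A neighbourhood of this arc is a ball meeting $L$ in two parallel strands, and after a homotopy $f$ is constant on the ball. Give the two strands a full twist.

Let $E_0$ be the part of $E$ outside the ball, $V$ the part inside, and $P=E_0\cap V$ the four-holed sphere. Then $H(L)$ is the quotient of $H_2(X,E_0)$ by the image of $\Ker(H_1P\to H_1V)$ under $H_1P=H_2({\rm pt},P)\to H_2(X,E_0)$. This kernel just identifies the two meridians of each strand, so it is not affected by the twist. Hence $H(L)$ and the $\mu_l$ do not change.

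The pair $(L_l,\mu_l)$ orients the tubular neighbourhood of $L_l$. Let $\delta=1$ if the arc carries the orientation at $L_i$ to the orientation at $L_j$, and $\delta=-1$ otherwise. Orient the ball in agreement with $L_i$. Then the meridians that link the two strands positively are $\mu_i$ and $\delta\mu_j$. So, after correcting the framings, a twist of sign $\sigma=\pm1$ has the effect
$$\lambda_i\mapsto\lambda_i+\sigma\delta\mu_j,\qquad\lambda_j\mapsto\lambda_j+\sigma\mu_i.$$
Both values of $\delta$ occur, because $E$ is connected and non-orientable. Now perform the twists with parameters $(\sigma,1)$ and $(-\sigma,-1)$.
\end{proof}

\begin{Lemma}\label{lem_lift}
Let $A$ be an abelian group that can be generated by $r$ elements. Let $S\subseteq A$ be a subgroup, and let $\lambda_1,\dots,\lambda_r$ generate $A$ modulo $S$. Put $\lambda_0=(0,1)\in A\oplus\ZZ$. Then $\lambda_0,\dots,\lambda_r$ can be changed by elements of $S\oplus2\ZZ$ so that they generate $A\oplus\ZZ$.
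\end{Lemma}

\begin{proof}
Pulling back along a surjection $\ZZ^r\to A$, we may assume $A=\ZZ^r$. Let $n=r+1$. Choose a basis $e_1,\dots,e_n$ of $A\oplus\ZZ$ such that $S\oplus2\ZZ$ is generated by elements $m_je_j$ with $m_1\mid m_2\mid\dots\mid m_n$. This subgroup contains twice a primitive vector, so $m_1\mid2$.

Let $v_1,\dots,v_n$ be the rows of the matrix with columns $\lambda_i$. We may change $v_j$ by any element of $m_j\ZZ^n$. By assumption, for each prime $p$ the rows $v_j$ with $p\mid m_j$ are independent modulo $p$, and the allowed changes preserve this property.

We make the rows a basis by descending induction. Suppose that $v_{j+1},\dots,v_n$ are part of a basis. The image of $v_j$ in $\ZZ^n/\langle v_{j+1},\dots,v_n\rangle\cong\ZZ^j$ is non-zero modulo every prime dividing $m_j$. It is therefore congruent modulo $m_j$ to a primitive vector. This is clear if $m_j=0$, it is standard if $j\geq2$, and for $j=1$ it holds because $m_1\mid2$.
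\end{proof}

\begin{proof}[Proof of Theorem \ref{th_realization}]
Let $f:M\to X$ be any realization. Since $M$ is non-orientable and $\chi(M)=0$, we have $b_2(M,p)=b_1(M,p)-\varepsilon_p$. Consider two subspaces of $H_2(M;\FF_p)$:
$$U_p=\Ker f_*,\qquad V_p=f^*H^1(X;\FF_p^w)\frown[M].$$
The map $f^*$ is injective on $H^1$, and $f_*(f^*a\frown[M])=a\frown\theta$. Hence $\dim(U_p\cap V_p)=k_p$. The exact sequence of the pair gives
\begin{equation}\label{eq_dim}
\dim H_2(X,M;\FF_p)=d_p+(\dim U_p-k_p).
\end{equation}
The term in brackets is non-negative, which proves necessity.

Assume now that $d_p\leq0$ for the primes not invertible in $\Lambda$. The Hurewicz map $\pi_2(X,M)\to H_2(X,M)$ is onto, and $\pi_1X$ is finitely presented. So we can choose a capped link $L=L_1\cup\dots\cup L_r$ such that
\begin{itemize}
\item the $L_i$ normally generate the kernel of $\pi_1M\to\pi_1X$;
\item the $D_i$ generate $H_2(X,M)$;
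\item for some $s$, the classes $D_1,\dots,D_s$ form a basis of $H_2(X,M;\FF_2)$.
\end{itemize}
The group $H=H(L)$ is generated by the $\lambda_i$ and the $\mu_i$, and there are exact sequences
$$U_p\longrightarrow H_2(M,E;\FF_p)=\FF_p^r\longrightarrow H/p\longrightarrow H_2(X,M;\FF_p)\longrightarrow0.$$
Under Poincar\'e duality, the map $H_2(M;\FF_p)\to H_2(M,E;\FF_p)$ becomes the restriction $H^1(M;\FF_p^w)\to H^1(L;\FF_p^w)$. Attaching discs to $M$ along $L$ gives a space with fundamental group $\pi_1X$, so the kernel of this map is $V_p$. Together with \eqref{eq_dim}, this gives
\begin{equation}\label{eq_rank}
\dim H/p=r+d_p.
\end{equation}

Let $\Lambda=\ZZ$. We first change the framings so that the $\lambda_i$ span $H/2$. The inequality $d_2\leq0$ says that $\frown\theta$ is onto modulo $2$. Hence $f_*$ is onto on $H_2(-;\FF_2)$ and $H_2(M;\FF_2)=U_2+V_2$. The first property implies that $L_1,\dots,L_s$ are independent in $H_1(M;\FF_2)$. The second then implies that the image of $U_2$ in $\FF_2^r$ projects onto the first $s$ coordinates. Therefore $H/2$ is spanned by
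$$\lambda_1,\dots,\lambda_s,\mu_{s+1},\dots,\mu_r.$$
In any spanning set, $\mu_i$ can be replaced by one of $\lambda_i$ and $\lambda_i+\mu_i$. Doing so for $i=s+1,\dots,r$ in turn, we obtain the required framings.

Now the $\lambda_i$ generate $A=H$ modulo $S=\langle2\mu_1,\dots,2\mu_r\rangle$, and $A$ can be generated by $r$ elements by \eqref{eq_rank}. Add to $L$ a split unknot $L_0$ with framing $1$, capped inside a small ball. This replaces $H$ by $H\oplus\ZZ\mu_0$, with $\lambda_0=\mu_0$. By Lemma \ref{lem_clasp} and changes of framing, we can change each $\lambda_i$ independently by any element of $S\oplus2\ZZ\mu_0$. By Lemma \ref{lem_lift} we can make them generate $H\oplus\ZZ\mu_0$. Then \eqref{eq_surgery} finishes the proof.

For $\Lambda=\ZZ[1/2]$, let $A$ and $S$ be the images of $\langle\lambda_i,2\mu_i\rangle$ and $\langle2\mu_i\rangle$ in the quotient of $H$ by its $2$-primary torsion. The group $A$ has no $2$-torsion, and $\dim A/p\leq r$ for odd $p$, so it can be generated by $r$ elements. The previous paragraph now makes the group \eqref{eq_surgery} a finite $2$-group.
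\end{proof}

\begin{Corollary}\label{cor_iso}
If $d_p=k_p=0$ for all $p$, then there is a realization that induces isomorphisms on $H_1$ and $H_2$.
\end{Corollary}

\begin{proof}
Take a realization with $H_2(X,M)=0$. Then $b_2(M,p)=b_2(X,p)$ for all $p$, so the surjection $H_2M\to H_2X$ is injective modulo every prime. The group $H_2M$ is the sum of a free abelian group and $\ZZ/2$, so $\bigcap_ppH_2M=0$.
\end{proof}

\begin{Corollary}\label{cor_half}
A finite connected complex $X$ receives a $\ZZ[1/2]$-homology equivalence from a closed non-orientable $3$-manifold if and only if $\chi(X)=0$ and $H_i(X;\FF_p)=0$ for all $i\geq3$ and all odd $p$.
\end{Corollary}

\begin{proof}
Necessity is clear. For sufficiency, apply Theorem \ref{th_realization} to $X\times\RP^2$, with $w$ coming from the second factor and $\theta=0$. For odd $p$ we have $H^1(X\times\RP^2;\FF_p^w)=0$, so $d_p=\chi(X)=0$. The resulting map $M\to X$ is bijective on $H_1(-;\FF_p)$ and onto on $H_2(-;\FF_p)$. Comparing Euler characteristics, we see that it is an $\FF_p$-homology equivalence.
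\end{proof}

\begin{Proposition}\label{prop_unique}
If two realizations $M_0,M_1$ of $(X,w,\theta)$ induce isomorphisms on $H_1$ and $H_2$, then $M_0$ and $M_1$ are finitely homology equivalent.
\end{Proposition}

\begin{proof}
Choose a connected bordism $W$ over $X$ between them. After surgeries on interior circles, $\pi_1W\cong\pi_1X$. Then both pairs $(W,M_i)$ are $1$-connected. By duality, $H_j(W,M_0;\FF_p)\cong H^{4-j}(W,M_1;\FF_p^w)=0$ for $j\geq3$ and all $p$. So $H_*(W,M_0)$ is free and concentrated in degree $2$, and $H_jW=0$ for $j\geq3$.

Let $C=\Ker(H_2W\to H_2X)$. Then $H_2W=H_2M_0\oplus C$, so $C\cong H_2(W,M_0)$ is free. The elements of $C$ vanish in $H_2(\pi_1W)$, so they are spherical by Hopf's theorem. Attach $3$-cells to $W$ along a basis of $C$. The resulting finite complex has the homology of $X$ in degrees at most $2$, and no higher homology. The inclusions of $M_0$ and $M_1$ into it are homology equivalences.
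\end{proof}

\section{\bf Closed $3$-manifolds associated with a group}

Let $N_n$ be the connected sum of $n$ copies of $\RP^2\times S^1$, and let $B_n=\pi_1N_n=(\ZZ/2\times\ZZ)^{*n}$. Note that $H_2B_n=(\ZZ/2)^n$.

\begin{Theorem}\label{th_groups}
Let $G$ be a finitely presented group such that $H_1G$ and $H_2G$ are finite of odd order. For all large $n$ there are a closed non-orientable $3$-manifold $M$ and $2$-connected homomorphisms of finitely presented groups $\pi_1M\to\Delta\leftarrow G*B_n$.
\end{Theorem}

\begin{proof}
Let $K$ be a finite $2$-complex with fundamental group $G$, and let $c_1,\dots,c_m$ be a basis of $H_2K$. We can increase $m$ by wedging on spheres. By Hopf's theorem there are odd integers $n_j$ such that the classes $n_jc_j$ are spherical.

Put $N=N_{m+1}$. Denote by $a_i,t_i$, $0\leq i\leq m$, the generators of its fundamental group, where $a_i^2=[a_i,t_i]=1$. Let $Y$ be the wedge of $m+1$ projective planes, mapped to $N$ so that the generators go to the $a_i$. Let $T'$ be the homotopy pushout of
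$$K\times Y\longleftarrow Y\longrightarrow N.$$
Then $\Delta=\pi_1T'$ is obtained from $G*B_{m+1}$ by making the $a_i$ commute with $G$. Let $w$ be non-trivial on the $a_i$ and trivial on $G$ and on the $t_i$. We have $H_*T'=H_*N\oplus H_*(K\times Y,Y)$, and the orders of $H_1K$ and $H_1Y$ are coprime. Hence $K\vee N\to T'$ induces isomorphisms on $H_1$ and $H_2$, integrally and modulo every prime. In particular, $G*B_{m+1}\to\Delta$ is $2$-connected.

For $1\leq j\leq m$ let $\alpha_j\in H^1(T';\ZZ^w)$ be given by the crossed homomorphism that equals $1$ on $a_j$ and vanishes on the other $a_i$, on the $t_i$ and on $G$. For odd $p$, a crossed homomorphism to $\FF_p^w$ vanishes on each element of $\Ker w$ that commutes with some $a_i$. So the $\alpha_j$ form a basis both of $H^1(T';\FF_p^w)$ and of $H^1(N;\FF_p^w)$. Therefore the integral classes $\tau_j=\alpha_j\frown[N]$ form a basis of $H_2(N;\FF_p)$. The classes $2\tau_j$ are spherical, since $2H_2B_{m+1}=0$.

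Let $T$ be obtained from $T'$ by attaching $3$-cells along spheres that represent
$$n_jc_j-2\tau_j,\qquad1\leq j\leq m.$$
The loops $a_ja_0$ give classes $u_j\in H_1(Y;\ZZ^w)$ with $\langle\alpha_i,u_j\rangle=\delta_{ij}$. Put
$$\theta=[N]+\sum_{j=1}^m\frac{1-n_j}{2}\;c_j\times u_j\ \in H_3(T;\ZZ^w).$$
We claim that $d_p=k_p=0$ for all $p$.

Modulo $2$, the $3$-cells kill exactly the basis $c_j$ of $H_2(K;\FF_2)$. So $N\to T$ is bijective on $H_1(-;\FF_2)$ and $H_2(-;\FF_2)$, and the cap product with $\theta$ is the duality isomorphism of $N$. Thus $d_2=k_2=0$.

For odd $p$, the $3$-cells eliminate the $\tau_j$, so $H_2(T;\FF_p)\cong H_2(K;\FF_p)$. Since $\chi(K)=m+1$, we obtain
$$b_2(T,p)=m+b_1(K,p)=b_1(T,p)-1.$$
In $H_2T$ we have $2(\alpha_j\frown\theta)=2\tau_j+(1-n_j)c_j=c_j$. These classes are independent modulo $p$, so $k_p=0$ and $d_p=0$.

Corollary \ref{cor_iso} gives a map $M\to T$ that is bijective on $H_1$ and $H_2$. The induced map $\pi_1M\to\Delta$ is $2$-connected.
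\end{proof}

\begin{Proposition}\label{prop_family}
Let $G$ be as in Theorem \ref{th_groups}, with a fixed finite presentation. There are an integer $n$ and an algorithm that assigns to each word $g$ in the generators a triangulated closed non-orientable $3$-manifold $M(g)$ with the following properties, where
$$\Gamma=G*\langle b\mid b^3\rangle*B_n,\qquad\Gamma_g=\Gamma/\ncl{[g,b]}.$$
\begin{enumerate}
\item The group $H_2\Gamma_g$ is finite, and there are $2$-connected homomorphisms of finitely presented groups $\pi_1M(g)\to\Delta_g\leftarrow\Gamma_g$.
\item If $g=1$ in $G$, then $M(g)$ is finitely homology equivalent to the manifold $M(1)$ assigned to the empty word.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $K_*$ be the wedge of the presentation complexes of $G$ and of $\langle b,\ell\mid b^3,[\ell,b]\rangle$. Let $K_g$ be obtained from $K_*$ by attaching a $2$-cell along $\ell g^{-1}$. Then $\pi_1K_g=(G*\langle b\mid b^3\rangle)/\ncl{[g,b]}$, and
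$$H_1K_g=H_1G\oplus\ZZ/3,\qquad H_2K_g=H_2K_*.$$
The spherical classes of $K_*$ have odd index in $H_2K_*$, because $H_2(\pi_1K_*)=H_2G\oplus\ZZ/3$. So the proof of Theorem \ref{th_groups} applies to $K_g$. Moreover, the classes $c_j$, the numbers $n_j$ and the attaching maps of the $3$-cells can be chosen once and for all, using only $K_*$. We obtain finite complexes $T_g$ with a common subcomplex that carries $\theta$ and surjects on their fundamental groups.

A triangulation of $T_g$ can be computed from $g$. Enumerate the simplicial maps from triangulated closed $3$-manifolds to $T_g$, and look for a realization that is bijective on $H_1$ and $H_2$. Surjectivity on $\pi_1$ is semi-decidable, and the other conditions are decidable. By Corollary \ref{cor_iso} and simplicial approximation, the search terminates. Its output $M(g)$ satisfies (1).

If $g=1$ in $G$, then the loops $\ell g^{-1}$ and $\ell$ are homotopic in $K_*$. So $K_g\simeq K_1$ relative to $K_*$. This gives a homotopy equivalence $T_g\simeq T_1$ preserving $w$ and $\theta$, and (2) follows from Proposition \ref{prop_unique}.
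\end{proof}

\section{\bf Groups associated with Turing machines}\label{sec_machines}

In this section $k=\FF_3$. Fix four sets $L_1,\dots,L_4$ of words in $x,y$, each recognized by a deterministic Turing machine in linear space. Assume that $L_2$ is {\it sparse}: its words have pairwise different lengths, and all these lengths are factorials. Let $u$ be a central variable, and put
$$c_1=c_2=1-x,\qquad c_3=1-uy,\qquad c_4=1.$$

\begin{Definition}
A {\it flow} from a word $v$ is a quadruple of series $f_j=\sum_{v'\in L_j}f_j(v')v'$, with $f_j(v')\in k[[u]]$, such that
$$c_1f_1+c_2f_2+c_3f_3+c_4f_4=uv\quad\text{in }k[[u]]\langle\!\langle x,y\rangle\!\rangle.$$
The flow is {\it tame} if each power of $u$ occurs in only finitely many of the coefficients $f_2(v')$.
\end{Definition}

We will build a finitely presented module with elements $a_v$. The element $a_vu$ can vanish in its completion only if there is a flow from $v$. A flow that is not tame gives a transcendental series, and this will keep $a_vu$ alive in a closed group.

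\subsection*{The ring}
Combine the four machines into one deterministic machine with initial states $p_j$, final states $q_j$ and end markers $\lm,\rmk$. Its tape has two tracks, and $x,y,\lm,\rmk$ denote the symbols whose second track is empty. Enlarging the alphabet if necessary, we arrange the following.
\begin{enumerate}
\item[(M1)] In the state $p_j$ the head moves right over $x$ and $y$ without changing the tape or the state. On $\rmk$ it enters a non-initial state, and on other symbols it has no instruction. No other instruction leads to $p_j$.
\item[(M2)] The first track is never changed.
\item[(M3)] The states $q_j$ have no instructions. For a word $v$ in $x,y$, the run from $\lm p_jv\rmk$ stays within this word. It reaches $q_j$ if and only if $v\in L_j$, and then it ends in $\lm q_jv\rmk$.
\end{enumerate}
Here the state is written to the left of the scanned symbol.

Let $\Pi$ be the monoid generated by the tape symbols and the states, with the usual relations $pa=a'p'$ for right moves and $a''pa=p'a''a'$ for left moves. These relations preserve length. A word without a state letter is equal only to itself. At most one rule applies to a word with one state letter, so two such words are equal in $\Pi$ if and only if their runs meet \cite{Post}.

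Let $S=k[u][\Pi]$. Let $\widehat S$ be the profinite local ring of all series $\xi=\sum_{\pi\in\Pi}\xi(\pi)\pi$ with $\xi(\pi)\in k[[u]]$. Put $h_j=\lm p_j-\lm q_j\in S$.

\begin{Lemma}\label{lem_post}
If $v\in L_j$, then $h_jv\rmk=0$. Conversely, if $h_j\xi=0$ in $\widehat S$, then $\xi(v\rmk)=0$ for every word $v\notin L_j$ in the letters $x,y,\lm$.
\end{Lemma}

\begin{proof}
The first statement is (M3). For the second, we show that the coefficient of $\lm p_jv\rmk$ in $h_j\xi$ is $\xi(v\rmk)$. By (M1) and (M3) the run of $\lm p_jv\rmk$ does not reach $q_j$, so this element is not of the form $\lm q_j\pi$.

Suppose that $\lm p_jv\rmk=\lm p_j\pi$. Then $\pi$ has no state letter and has the same length as $v\rmk$. If the two runs meet in the state $p_j$, then neither has changed its tape, so $\pi=v\rmk$. Otherwise both runs leave $p_j$. Then $v$ is a word in $x,y$, and $\pi$ begins with a word in $x,y$ followed by $\rmk$. By (M2), again $\pi=v\rmk$.
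\end{proof}

Let $W$ be the right $S$-module with generators $e_0,\dots,e_4$ and relations
$$e_0c_j=e_jh_j,\qquad1\leq j\leq4.$$
For a word $v$ in $x,y$ put $a_v=e_0v\rmk$. Lemma \ref{lem_post} gives $e_0c_jv\rmk=0$ for $v\in L_j$, that is,
\begin{equation}\label{eq_relations}
\begin{aligned}
a_v&=a_{xv}&&\text{for }v\in L_1\cup L_2,\\
a_v&=a_{yv}u&&\text{for }v\in L_3,\\
a_v&=0&&\text{for }v\in L_4.
\end{aligned}
\end{equation}
Let $R=S\oplus W$ be the ring in which $W^2=0$ and $S$ acts on $W$ from the left through the augmentation $S\to k$. It is finitely presented: adjoin the $e_i$ to $S$, and impose the four relations of $W$ together with $ce_i=0$ for every generator $c$. Let $I$ be its augmentation ideal. Define a descending chain of {\it subsets} by
$$I_1=I,\qquad I_{\alpha+1}=\{aa'\mid a\in I_\alpha,\ a'\in I\},$$
taking intersections at limit ordinals.

\subsection*{A closed group}
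Let $\mathcal A\subset k[[z,u]]$ consist of the series $\sum_n\phi_n(z)u^n$ in which every $\phi_n$ is algebraic over $k(z)$. It is a power series ring over the henselian ring of algebraic series, so it is a henselian local ring.

Define a continuous homomorphism of $k[[u]]$-algebras $\rho:\widehat S\to{\rm M}_3(k[[z,u]])$ by
$$x,\,y,\,\lm\mapsto z(E_{11}+E_{22}),\qquad p_j\mapsto E_{12},\qquad\rmk\mapsto E_{13},$$
sending all other generators of $\Pi$ to zero. The relations $p_jx=xp_j$ and $p_jy=yp_j$ are respected, and by (M1) both sides of every other relation go to zero. The matrices $\rho(\xi)$ are upper triangular, with $\rho_{11}=\rho_{22}$ and $\rho_{23}=0$. Put
$$O=\rho^{-1}({\rm M}_3(\mathcal A)),\qquad W'=W\otimes_SO,\qquad R'=O\oplus W'.$$
Then $O$ is a local ring containing $S$. Let $\mm$ be its maximal ideal, and let $Q$ be the kernel of ${\rm GL}_5(R')\to{\rm GL}_5(k)$.

\begin{Lemma}\label{lem_closed}
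The group $Q$ is closed.
\end{Lemma}

\begin{proof}
We have $Q={\rm M}_5(W')\rtimes Q_0$, where $Q_0=1+{\rm M}_5(\mm)$ acts by right multiplication. The group $Q_0$ lies in the pro-$3$ group $Q_1=\Ker({\rm GL}_5(\widehat S)\to{\rm GL}_5(k))$. So an acyclic system over $Q_0$ has a unique solution $(X_i)$ in $Q_1$.

The matrices $\rho(X_i)$ solve a system with coefficients in ${\rm GL}_{15}(\mathcal A)$. The image $P$ of $Q_1$ in ${\rm GL}_{15}(k)$ is a finite $3$-group. Modulo $(z,u)$, the linearization of the system at our solution is given by its Fox Jacobian, acting by conjugation. This is a matrix over the local ring $k[P]$ whose augmentation is the identity, so it is invertible. By Hensel's lemma there is a solution over $\mathcal A$ with the same reduction, and it is the only such solution over $k[[z,u]]$. Hence $X_i\in Q_0$, and $Q_0$ is closed.

Lifting a solution from $Q_0$ to $Q$ amounts to solving a linear system in $W'$. Its matrix has entries in $O$ and is congruent to the identity modulo $\mm$, so the lift exists and is unique.
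\end{proof}

\begin{Lemma}\label{lem_detect}
Let $v$ be a word in $x,y$.
\begin{enumerate}
\item If there is no flow from $v$, then $a_vu\neq0$ in $\widehat W=W\otimes_S\widehat S$.
\item If there is no tame flow from $v$, then $1+a_vuE_{13}\notin\gamma_\infty Q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Define $\Phi:\widehat S^4\to\widehat S^5$ by
$$\Phi(\xi_1,\dots,\xi_4)=\Big(\sum_jc_j\xi_j,\,-h_1\xi_1,\dots,-h_4\xi_4\Big).$$
Then $\widehat W=\widehat S^5/\Phi(\widehat S^4)$ and $W'=O^5/\Phi(O^4)$. Suppose that
\begin{equation}\label{eq_flow}
\Phi(\xi)=(uv\rmk,0,0,0,0).
\end{equation}
By Lemma \ref{lem_post}, the coefficients $f_j(v')=\xi_j(v'\rmk)$ form a flow from $v$. This proves (1). The entry $\rho_{13}$ is non-zero only on the monomials $v'\rmk$ with $v'$ a word in $x,y,\lm$. So the same lemma gives
\begin{equation}\label{eq_series}
\rho_{13}(\xi_2)=\sum_{v'\in L_2}f_2(v')z^{|v'|}.
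\end{equation}

Since $Q_0$ is residually nilpotent, $\gamma_\infty Q\subseteq{\rm M}_5(W')$. Let $Z\subseteq W'$ be the submodule generated by the entries of its elements. The equality $\gamma_\infty Q=[\gamma_\infty Q,Q]$ gives $Z=Z\mm$. As $\widehat W$ is profinite, $Z$ lies in the kernel $U$ of $W'\to\widehat W$. The map $\Phi$ identifies $U$ with $\Xi/(O^4+\Ker\Phi)$, where $\Xi=\Phi^{-1}(O^5)$. Put $D=\mathcal A+\{\rho_{13}(\xi_2)\mid\xi\in\Ker\Phi\}$, and define
$$\beta:U\longrightarrow k[[z,u]]/D,\qquad\beta(\xi)=\rho_{13}(\xi_2).$$

We claim that $\beta(Z)=0$. For $\xi\in\Xi$ we have $z\rho_{11}(\xi_2)=\rho_{12}(h_2\xi_2)\in\mathcal A$, so $\rho_{11}(\xi_2)\in\mathcal A$. Hence for $\eta\in\mm$
$$\rho_{13}(\xi_2\eta)=\rho_{11}(\xi_2)\rho_{13}(\eta)+\rho_{13}(\xi_2)\rho_{33}(\eta)\equiv\rho_{13}(\xi_2)\rho_{33}(\eta)\pmod{\mathcal A},$$
where $\rho_{33}(\eta)\in uk[[u]]$. Thus $\beta(Z)=u\beta(Z)$. So any representative $\phi_0$ of an element of $\beta(Z)$ begins a sequence with $\phi_n-u\phi_{n+1}\in D$. Then
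$$\phi_0=\sum_nu^n(\phi_n-u\phi_{n+1})\in D,$$
because $\mathcal A$ is $u$-adically complete and $\Ker\Phi$ is closed. This proves the claim.

Suppose now that $a_vu\in Z$. Then \eqref{eq_flow} has a solution. By the claim, after subtracting an element of $\Ker\Phi$ we may assume that the series \eqref{eq_series} lies in $\mathcal A$. Let $\phi(z)$ be its coefficient at some power of $u$, and let $F(\phi)=0$, where $F$ is a non-zero polynomial over $k[z]$. All exponents in $\phi$ are factorials. If $\psi_n$ is the truncation of $\phi$ at degree $n!$, then $F(\psi_n)$ has degree $O(n!)$ and is divisible by $z^{(n+1)!}$. So $\psi_n$ is a root of $F$ for all large $n$, and therefore $\phi$ is a polynomial. Since the words of $L_2$ have different lengths, the flow is tame. This proves (2).
\end{proof}

\subsection*{The finitely presented group}

\begin{Proposition}\label{prop_group}
There are a finitely presented group $G$, with $H_1G$ and $H_2G$ finite of odd order, and words $g_v$ in its generators, computable from $v$, with the following properties.
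\begin{enumerate}
\item If $a_v=0$, then $g_v=1$. If $a_v\in I_\alpha$, then $g_v\in\gamma_\alpha G$.
\item If there is no flow from $v$, then $[g_v,b]$ survives under a homomorphism from $G*\langle b\mid b^3\rangle$ to a finite $3$-group.
\item If there is no tame flow from $v$, then some homomorphism from $G*\langle b\mid b^3\rangle$ to the closed group $Q$ sends $[g_v,b]$ outside $\gamma_\infty Q$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Krsti\'c and McCool proved that the Steinberg group ${\rm St}_n$ of a finitely presented ring is finitely presented for $n\geq4$ \cite[Th.~3]{KM}. Also ${\rm St}_5(k)={\rm SL}_5(k)$ is finite \cite[\S9]{MilnorK}. So the kernel $G_0$ of ${\rm St}_5(R)\to{\rm St}_5(k)$ is finitely presented. It is generated by the conjugates of the Steinberg generators $s_{ij}(a)$ with $a\in I$, and $s_{ij}(a)^3=1$. Hence $H_1G_0$ is a finite $3$-group.

Let $C$ be the quotient of $H_2G_0$ by its odd torsion. Let $G$ be a central extension of $G_0$ by $C$ whose class evaluates to the projection $H_2G_0\to C$. Then $G$ is finitely presented. Ganea's exact sequence
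$$C\otimes H_1G\to H_2G\to H_2G_0\to C\to H_1G\to H_1G_0\to0$$
shows that $H_1G$ and $H_2G$ are finite of odd order.

Let $a=a'a''$ with $a',a''\in I$, and let $i,j,l$ be distinct. The elements $s_{il}(a')$ and $s_{lj}(a'')$ generate a finite $3$-group, and their commutator is $s_{ij}(a)$. By Schur's theorem, the commutator of any of their lifts to $G$ has $3$-power order. Since $C$ has no $3$-torsion, this commutator is the unique lift of $s_{ij}(a)$ of $3$-power order. Denote it by $\tilde s_{ij}(a)$. Transfinite induction now shows that $\tilde s_{ij}(a)\in\gamma_\alpha G$ for all $a\in I_\alpha$, $\alpha\geq2$, and all $i\neq j$.

Put $g_v=\tilde s_{12}(a_v)$. It is an explicit iterated commutator of fixed lifts of the finitely many elements $s_{ij}(e_0)$, $s_{ij}(x)$, $s_{ij}(y)$, $s_{ij}(\rmk)$. So it is computable from $v$, and (1) holds.

The map $R\to R'$ gives a homomorphism $G\to G_0\to Q$. Extend it by $b\mapsto1+uE_{23}$. Then $[g_v,b]\mapsto1+a_vuE_{13}$, and (3) follows from Lemmas \ref{lem_closed} and \ref{lem_detect}. For (2), replace $R'$ by the profinite local ring $\widehat S\oplus\widehat W$. The corresponding congruence subgroup is a pro-$3$ group, and Lemma \ref{lem_detect}(1) applies.
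\end{proof}

\section{\bf Undecidable families and pairs separated at large ordinals}

\begin{Theorem}\label{th_undecidable}
Each of the following statements holds for some closed non-orientable $3$-manifold $M$ and some computable sequence $M_1,M_2,\dots$ of triangulated closed non-orientable $3$-manifolds.
\begin{enumerate}
\item No recursive set contains all $n$ for which $M_n$ is finitely homology equivalent to $M$ and avoids all $n$ for which $\pi_1M_n/\gamma_c\not\cong\pi_1M/\gamma_c$ for some finite $c$.
\item We have $\ZZ_\infty\pi_1M_n\cong\ZZ_\infty\pi_1M$ for all $n$, but the set of $n$ for which $M_n$ is finitely homology equivalent to $M$ is not recursive.
\end{enumerate}
\end{Theorem}

Each of the three relations in the first theorem of the Introduction follows from finite homology equivalence, and implies that all finite lower central quotients are isomorphic. So (1) shows that all three are undecidable.

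\begin{Theorem}\label{th_ordinals}
For every computable ordinal $\alpha$ there are an ordinal $\kappa\geq\alpha$ and closed non-orientable $3$-manifolds with fundamental groups $\pi$ and $\pi'$ such that $\ZZ_\infty\pi\cong\ZZ_\infty\pi'$ and
$$\overline{\pi}/\gamma_\kappa\cong\overline{\pi'}/\gamma_\kappa,\qquad \overline{\pi}/\gamma_{\kappa+1}\not\cong\overline{\pi'}/\gamma_{\kappa+1}.$$
In particular, these manifolds are not homology cobordant.
\end{Theorem}

Both proofs consist in choosing the sets $L_j$. Given such a choice, apply Proposition \ref{prop_family} to the group $G$ of Proposition \ref{prop_group}. Write $M=M(1)$ and $M[v]=M(g_v)$.

\begin{Lemma}\label{lem_summary}
Let $\pi=\pi_1M$ and $\pi'=\pi_1M[v]$.
\begin{enumerate}
\item If $a_v=0$, then $M[v]$ is finitely homology equivalent to $M$.
\item If there is no flow from $v$, then $\pi/\gamma_c\not\cong\pi'/\gamma_c$ for some finite $c$.
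\item If $a_v\in I_\alpha$ with $\alpha\geq\omega$, and there is no tame flow from $v$, then $\pi$ and $\pi'$ satisfy the conclusion of Theorem \ref{th_ordinals}. In particular, $M[v]$ is not finitely homology equivalent to $M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Statement (1) follows from Propositions \ref{prop_group}(1) and \ref{prop_family}(2). In (2) and (3), Proposition \ref{prop_family}(1) allows us to replace $\pi$ and $\pi'$ by $\Gamma$ and $\Gamma'=\Gamma/\ncl r$, where $r=[g_v,b]$. We extend the homomorphisms of Proposition \ref{prop_group} trivially to the last free factor of $\Gamma$.

In (2), the element $r$ survives in a finite $3$-group $P$. So $\Gamma$ has strictly more homomorphisms to $P$ than $\Gamma'$ has, and any $c$ with $\gamma_cP=1$ will do.

In (3) we have $r\in\gamma_\alpha\Gamma\subseteq\gamma_\omega\Gamma$, so $\widehat\Gamma\cong\widehat{\Gamma'}$. Both groups have finite $H_2$, so $\ZZ_\infty\Gamma\cong\ZZ_\infty\Gamma'$. The rest is Lemma \ref{lem_height}.
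\end{proof}

Call the set $\{x^Nv\mid N\geq0\}$ the {\it ray} of $v$. Choose a sequence $v_1,v_2,\dots$ of words in $x,y$ in which every word occurs infinitely often, such that $|v_n|\leq n$ and $v_n$ is computable in space $O(n)$. Then
$$\Sigma=\{x^{n!-|v_n|}v_n\mid n\geq1\}$$
is sparse, is recognized in linear space, and meets every ray in an infinite set. In both proofs we specify a set $L$ and take
$$L_1=L\setminus\Sigma,\qquad L_2=L\cap\Sigma.$$
For a flow we write $f=f_1+f_2$. If $f$ is a non-zero constant on some ray, then the flow is not tame.

\subsection*{Proof of Theorem \ref{th_undecidable}}
Take a Turing machine that, on a unary input $n\geq1$, accepts, rejects or runs forever. Let $t(n)\leq\infty$ be its running time. Put
$$L=\{x^Ny^n\mid N<t(n)\},\quad L_3=\varnothing,\quad L_4=\{x^{t(n)}y^n\mid n\text{ is accepted}\}.$$
These sets are recognized in linear space, by simulating $N$ steps on the word $x^Ny^n$. Let $M_n=M[y^n]$.

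If $n$ is accepted, then $a_{y^n}=0$ by \eqref{eq_relations}. If $n$ is not accepted, then $f_4$ vanishes on the ray of $y^n$. Comparing coefficients along this ray, we see that any flow from $y^n$ satisfies
$$f(x^Ny^n)=u\quad\text{for all }N\geq0.$$
If $n$ is rejected, this is impossible, because $x^{t(n)}y^n\notin L$. So there is no flow. If the machine runs forever, then there is no tame flow. In that case also $a_{y^n}=a_{x^Ny^n}\in I_N$ for all $N\geq1$, so $a_{y^n}\in I_\omega$.

For (1), choose a machine whose sets of accepted and rejected inputs are recursively inseparable, and apply Lemma \ref{lem_summary}(1),(2). For (2), choose a machine that never rejects and accepts a non-recursive set, and apply Lemma \ref{lem_summary}(1),(3). \hfill$\square$

\subsection*{Proof of Theorem \ref{th_ordinals}}
We may assume that $\alpha$ is infinite. Fix a program deciding a well-ordering $\prec$ of $\NN$ of type $\alpha$. Let $\nu(n)$ be the $2$-adic valuation of $n+1$, and let $o(n)<\alpha$ be the position of $\nu(n)$ in this ordering. Say that $n$ is {\it below} $m$ if the program confirms $\nu(n)\prec\nu(m)$ within $n$ steps. This implies $o(n)<o(m)$. Since $\nu$ takes every value infinitely often, for each $\beta<o(m)$ there is an $n$ below $m$ with $o(n)=\beta$.

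Call a word {\it initial} if it is empty or begins with $y$. Let $L$ be the set of all words, let $L_4=\varnothing$, and let
$$L_3=\{x^n\mid n\geq0\}\cup\{x^nyx^mv'\mid n\text{ is below }m,\ v'\text{ is initial}\}.$$
This set is recognized in linear space. We check the hypotheses of Lemma \ref{lem_summary}(3) for the empty word, which we denote by $1$.

First we show by induction on $o(m)$ that $a_v\in I_{1+o(m)}$ whenever $v=yx^mv'$ with $v'$ initial. Given $\beta<o(m)$, choose $n$ below $m$ with $o(n)=\beta$. Then $x^nv\in L_3$, and \eqref{eq_relations} gives
$$a_v=a_{x^nv}=a_{yx^nv}\,u\in I_{1+\beta+1}.$$
Intersecting over $\beta$ completes the induction. In the same way, $a_1=a_{yx^n}u\in I_{1+o(n)+1}$ for all $n$. So $a_1\in I_\alpha$.

Now consider a flow from $1$:
$$(1-x)f+(1-uy)f_3=u.$$
If $f_3=0$, then $f$ is constantly $u$ on the ray of $1$. Otherwise, among the words $v=x^mv'$ with $v'$ initial and $f_3(v)\neq0$, choose one with the least $o(m)$. A word $x^nyv$ lies in $L_3$ only if $o(n)<o(m)$, so $f_3$ vanishes on the ray of $yv$. Comparing coefficients along this ray gives
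$$f(x^Nyv)=uf_3(v)\neq0\quad\text{for all }N\geq0.$$
In both cases the flow is not tame. Hence $M$ and $M[1]$ are the required manifolds. \hfill$\square$

\end{document}
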